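\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{variant}[theorem]{Variant}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\dlog}{d\log}

\title{The rank of the Dehn invariant and the number of edges of a polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eppstein observed that the rank of the Dehn invariant is a lower bound for the number of edges of the polyhedra in a scissors congruence class. We show that no function of the rank is an upper bound for the minimal number of edges. In fact every simplicial convex polytope in $\R^3$ has arbitrarily small perturbations whose Dehn invariant has rank two and which are not scissors congruent to any polyhedron with fewer edges. In hyperbolic and spherical geometry the same holds with rank one. The proof rests on a finiteness theorem for algebraic families on which the Schl\"afli form vanishes.
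\end{abstract}

\section{Introduction}

Let $P\subset\R^3$ be a polyhedron, that is, a finite union of nondegenerate tetrahedra. We do not assume that $P$ is convex, connected or a manifold. If the edges of $P$ have lengths $\ell_1,\ldots,\ell_n$ and dihedral angles $\theta_1,\ldots,\theta_n$, the Dehn invariant of $P$ is
$$D(P)=\sum_{j=1}^n\ell_j\otimes\theta_j\in\R\otimes_\Q(\R/\pi\Q).$$
By the theorems of Dehn \cite{dehn} and Sydler \cite{sydler}, two polyhedra are scissors congruent if and only if they have the same volume and the same Dehn invariant. Thus the Dehn invariant and the volume determine the number
$$e_{\min}(P)=\min\{\text{number of edges of }Q,\ Q\text{ scissors congruent to }P\}.$$
The most obvious measure of the size of $D(P)$ is its rank, which is the least number of decomposable tensors having sum $D(P)$.

For plane polygons with axis-parallel sides, cut parallel to the axes and reassembled by translations, there is a similar invariant with values in $\R\otimes_\Q\R$. In that setting the rank gives a complete answer.

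\begin{theorem}[Eppstein \cite{eppstein}]\label{theoeppstein}
If the invariant of an axis-parallel polygon has rank $r$, then the least number of rectangles into which the polygon can be dissected is $r$, and the least number of edges of a polygon into which it can be dissected is $2r+2$.
\end{theorem}

For polyhedra, Eppstein points out the inequality
\begin{equation}\label{lower}
e_{\min}(P)\geq {\rm rank}\,D(P),
\end{equation}
and the corresponding bound for the number of tetrahedra. He leaves open whether there is a relation in the other direction. In view of Theorem \ref{theoeppstein}, one could expect (\ref{lower}) to be sharp up to a constant factor when $D(P)\neq0$.

We prove that there is no such relation. Our first result is a lower bound for $e_{\min}$ which goes beyond the rank. The rank drops whenever the lengths or the angles satisfy a rational linear relation, however large its coefficients. The following criterion only involves relations with bounded coefficients. For $m\in\Z^n$ we write $|m|=\max_j|m_j|$.

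\begin{theorem}\label{criterion}
For each $n$ there is an integer $h(n)$ with the following property. Let $P$ be a polyhedron with $n$ edges. Assume that for every $m\in\Z^n$ with $0<|m|\leq h(n)$,
\begin{enumerate}
\item $\sum_jm_j\ell_j\neq0$;
\item $\cos(\sum_jm_j\theta_j)$ is transcendental.
\end{enumerate}
Then every polyhedron $Q$ with $D(Q)=D(P)$ has at least $n$ edges.
\end{theorem}

As these conditions are finite in number, they leave room for the lengths to span a very small $\Q$-vector space. This leads to the main theorem.

\begin{theorem}\label{main}
Let $\tau$ be a transcendental real number and let $P_0\subset\R^3$ be a simplicial convex polytope with $n$ edges. There are convex polytopes $P$, of the same combinatorial type as $P_0$ and arbitrarily close to it, which have all their edge lengths in $\Q+\Q\tau$ and satisfy
$${\rm rank}\,D(P)=2,\qquad e_{\min}(P)=n.$$
\end{theorem}

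\begin{corollary}\label{coro}
No function of ${\rm rank}\,D(P)$ bounds $e_{\min}(P)$ from above, even for convex $P$. The same is true for the least number of tetrahedra whose disjoint union is scissors congruent to $P$.
\end{corollary}

Indeed, $n$ can be any multiple of $3$ which is at least $6$, and a disjoint union of $k$ tetrahedra has $6k$ edges.

The Dehn invariant is defined by the same formula for compact polyhedra in hyperbolic space and for polyhedra in the sphere $S^3$. By convention, our spherical polyhedra are contained in an open hemisphere. In these two geometries rank one is enough.

\begin{theorem}\label{curved}
Let $P_0$ be a hyperbolic or spherical simplicial convex polytope with $n$ edges. There are convex polytopes $P$, of the same combinatorial type as $P_0$ and arbitrarily close to it, which have rational edge lengths and satisfy
$${\rm rank}\,D(P)=1,\qquad e_{\min}(P)=n.$$
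\end{theorem}

\begin{remark}
A Euclidean polyhedron whose invariant has rank zero is scissors congruent to a cube. If the invariant has rank one, it is of the form $l\otimes\theta$ with $\cos\theta$ algebraic (see the proof of Theorem \ref{main}). Our method does not detect such angles, and we do not know whether $e_{\min}$ is bounded on Euclidean classes of rank one. The proof also gives no explicit value for $h(n)$.
\end{remark}

The geometric input is the Schl\"afli formula $\sum_j\ell_j\,d\theta_j=0$. Its role in describing the image of the Dehn invariant goes back to Jessen \cite{jessen}; see also \cite{dupont}. We combine it with the differential algebra of Ax \cite{ax} and a compactness argument. This way of deriving uniform statements from Ax's work is due to Zilber \cite{zilber} and was developed by Kirby \cite{kirby}. Our Theorem \ref{finite} is a relative of their results and of the structure theorem of Bombieri, Masser and Zannier \cite{bmz}, with a tangency condition in place of an intersection of excess dimension. Tangencies between curves and algebraic subgroups are studied arithmetically in \cite{marchemaurin} and \cite{bco}, and tetrahedra with vanishing Dehn invariant in \cite{chentoufsun}.

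Section \ref{sec1} contains the finiteness theorem, together with a variant for $2$-forms. In Section \ref{sec2} we apply them to polyhedra and prove Theorems \ref{criterion}, \ref{main} and \ref{curved}.

\section{Vanishing tensors in isotropic families}\label{sec1}

Put $\Gamma=\C^*/\Qb^*$. This group is divisible and torsion free, so it is a $\Q$-vector space. For a tuple $w=(w_1,\ldots,w_N)$ and $m\in\Z^N$ we write $w^m=\prod_jw_j^{m_j}$. When $w\in(\C^*)^N$, the map $m\mapsto w^m$ induces a $\Q$-linear map $\Q^N\to\Gamma$, whose kernel we denote by $R(w)$. Thus an integer vector $m$ lies in $R(w)$ if and only if $w^m$ is algebraic.

Let $Y$ be an affine scheme of finite type over $\Qb$, equipped with regular functions $L_1,\ldots,L_N$ and invertible functions $w_1,\ldots,w_N$. We say that $(Y,L,w)$ is an \emph{isotropic family} if, for every field $K\supset\Qb$ and every $y\in Y(K)$,
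\begin{equation}\label{iso}
\sum_jL_j(y)\,\dlog w_j(y)=0\quad\text{in }\Omega^1_{K/\Q}.
\end{equation}
The goal of this section is the following result.

\begin{theorem}\label{finite}
Let $(Y,L,w)$ be an isotropic family. There is a finite set $\mathcal S$ of subspaces of $\Q^N$ with the following property. If $y\in Y(\C)$ satisfies
\begin{equation}\label{vanish}
\sum_jL_j(y)\otimes w_j(y)=0\quad\text{in }\C\otimes_\Q\Gamma,
\end{equation}
then there exists $S\in\mathcal S$ such that $S\subset R(w(y))$ and $L(y)\in S\otimes\C$.
\end{theorem}

\begin{remark}
Condition (\ref{vanish}) says exactly that $L(y)\in R(w(y))\otimes\C$, so the content of the theorem is the finiteness of $\mathcal S$. This fails without (\ref{iso}), as one sees from the points $L=(p,-1)$, $w=(t,t^p)$, with $t$ transcendental and $p\in\Z$.
\end{remark}

We start with a lemma of differential algebra, which is taken from \cite{ax}. Let $K$ be a field of characteristic $0$ with a derivation $\partial$, and let $k={\rm Ker}\,\partial$ be its field of constants. Let $\Omega=\Omega^1_{K/k}$ and let $\iota:\Omega\to K$ be the $K$-linear map such that $\iota(df)=\partial f$. We denote by $E\subset\Omega$ the $k$-vector space spanned by the forms $\dlog f$, $f\in K^*$, and we put $H=E\cap{\rm Ker}\,\iota$.

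\begin{lemma}[Ax]\label{ax}
{\rm (i)} The map $k\otimes_\Z(K^*/k^*)\to E$, $c\otimes f\mapsto c\,\dlog f$, is an isomorphism.

{\rm (ii)} The natural map $K\otimes_kH\to\Omega$ is injective.
\end{lemma}

\begin{proof}
(i) We use the following fact (see \cite{ax} or \cite[Proposition 4]{rosenlicht}): if $c_1,\ldots,c_p\in k$ are linearly independent over $\Q$ and $\sum_ic_i\,\dlog f_i=0$ in $\Omega^1_{K/k}$, then all the $f_i$ are algebraic over $k$. Any element of $k\otimes_\Z(K^*/k^*)$ can be written as $\sum_ic_i\otimes f_i$ with the $c_i$ linearly independent over $\Q$. As the field of constants is algebraically closed in $K$, injectivity follows. Surjectivity holds by definition.

(ii) The Lie derivative is the additive map $\mathcal L:\Omega\to\Omega$ given by
$$\mathcal L(f\,dg)=\partial f\,dg+f\,d(\partial g).$$
We have $\mathcal L(\dlog f)=d(\partial f/f)$. Hence $\mathcal L\eta=d(\iota\eta)$ for $\eta\in E$, and $\mathcal L$ vanishes on $H$.

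Suppose that $\eta_1,\ldots,\eta_p\in H$ are independent over $k$ but dependent over $K$, with $p$ minimal. Write $\sum_if_i\eta_i=0$ with $f_1=1$. Applying $\mathcal L$ gives $\sum_{i\geq2}(\partial f_i)\eta_i=0$. By minimality all the $f_i$ lie in $k$, which is a contradiction.
\end{proof}

The next lemma expresses $R(w)$ by means of a single derivation.

\begin{lemma}\label{derivation}
For any $w\in(\C^*)^N$, there is a derivation $\partial$ of $\C$ such that
$$R(w)=\Big\{m\in\Q^N,\ \sum_jm_j\,\partial w_j/w_j=0\Big\}.$$
\end{lemma}

\begin{proof}
Derivations kill $\Qb$, so the inclusion $\subset$ holds for any $\partial$. The derivations from $\Qb(w)$ to $\C$ form a finite dimensional complex vector space. For each $m\in\Z^N$ such that $w^m$ is transcendental, those which kill $w^m$ form a proper subspace. We choose a derivation outside this countable union of proper subspaces and extend it to $\C$.
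\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $S_1,S_2,\ldots$ be a list of all the subspaces of $\Q^N$. If the theorem is false, there is for each $\nu\geq1$ a point $y_\nu\in Y(\C)$ which satisfies (\ref{vanish}) and for which none of $S_1,\ldots,S_\nu$ has the required property. Let $\partial_\nu$ be a derivation given by Lemma \ref{derivation} for $w(y_\nu)$. By (\ref{vanish}), we can write
\begin{equation}\label{decomp}
L(y_\nu)=\sum_{i=1}^N\rho_{i,\nu}\,r_{i,\nu},\qquad \rho_{i,\nu}\in\C,\quad r_{i,\nu}\in R(w(y_\nu)).
\end{equation}

Choose a nonprincipal ultrafilter on the set of indices $\nu$, and say that a property holds for almost all $\nu$ if it holds on a member of the ultrafilter. Let $K$ be the field of sequences of complex numbers, modulo equality for almost all $\nu$. The $\partial_\nu$ define a derivation $\partial$ of $K$, for which we use the notation $k,\Omega,E,H$ introduced above. Note that $k$ contains the class of every sequence of rational numbers.

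The sequence $(y_\nu)$ defines a point $y\in Y(K)$. We write $L_j,w_j$ for $L_j(y),w_j(y)$. From (\ref{decomp}) we get $\rho_i\in K$ and $r_i=(r_{ij})_j\in k^N$ such that
$$L=\sum_i\rho_ir_i,\qquad \sum_jr_{ij}\,\partial w_j/w_j=0.$$
The second equality says that $\eta_i:=\sum_jr_{ij}\,\dlog w_j$ belongs to $H$. The first one then shows that the tensor
$$\xi:=\sum_jL_j\otimes\dlog w_j=\sum_i\rho_i\otimes\eta_i\in K\otimes_kE$$
belongs to $K\otimes_kH$. By (\ref{iso}) applied to the point $y$, the image of $\xi$ in $\Omega$ is zero. Lemma \ref{ax}(ii) gives $\xi=0$, and Lemma \ref{ax}(i) turns this into
\begin{equation}\label{limit}
\sum_jL_j\otimes w_j=0\quad\text{in }K\otimes_\Z(K^*/k^*).
\end{equation}

Let $S\subset\Q^N$ be the kernel of the linear map $\Q^N\to\Q\otimes_\Z(K^*/k^*)$ defined by $w$. Equation (\ref{limit}) means that $L\in S\otimes K$. This is a finite system of linear equations with rational coefficients, so $L(y_\nu)\in S\otimes\C$ for almost all $\nu$. Moreover $\sum_jm_j\,\partial w_j/w_j=0$ for every $m$ in a basis of $S$. The same equations hold for $w(y_\nu)$ and $\partial_\nu$ for almost all $\nu$. By the choice of $\partial_\nu$, they give $S\subset R(w(y_\nu))$.

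The subspace $S$ thus has the required property for infinitely many $y_\nu$. As $S$ occurs in our list, this contradicts the choice of the $y_\nu$.
\end{proof}

For hyperbolic and spherical polyhedra we need a version in which the $1$-form (\ref{iso}) is replaced by a $2$-form. We denote by $e_1,\ldots,e_N$ the standard basis of $\Q^N$.

\begin{variant}\label{variant}
Let $Y$ be an affine scheme of finite type over $\Qb$ with invertible functions $w_1,\ldots,w_N$, and let $\omega=\sum_{i<j}c_{ij}\,e_i\wedge e_j\in\bigwedge^2\Q^N$. Assume that for every field $K\supset\Qb$ and every $y\in Y(K)$,
\begin{equation}\label{iso2}
\sum_{i<j}c_{ij}\,\dlog w_i(y)\wedge\dlog w_j(y)=0\quad\text{in }\Omega^2_{K/\Q}.
\end{equation}
Then there is a finite set $\mathcal S$ of subspaces of $\Q^N$ with the following property. If $y\in Y(\C)$ satisfies $\sum_{i<j}c_{ij}\,w_i(y)\wedge w_j(y)=0$ in $\bigwedge^2_\Q\Gamma$, there exists $S\in\mathcal S$ such that $S\subset R(w(y))$ and $\omega$ maps to $0$ in $\bigwedge^2(\Q^N/S)$.
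\end{variant}

\begin{proof}
Assume the contrary, and construct $y_\nu$, $\partial_\nu$, $K$, $\partial$ and $y$ as in the previous proof. Since $\omega$ maps to $0$ in $\bigwedge^2(\Q^N/R(w(y_\nu)))$, we can write
$$\omega=\sum_{i=1}^Nr_{i,\nu}\wedge e_i,\qquad r_{i,\nu}\in R(w(y_\nu)).$$
As before, the sequences $(r_{i,\nu})_\nu$ give vectors of $k^N$ whose images under $e_j\mapsto\dlog w_j$ lie in $H$. Therefore
$$\xi:=\sum_{i<j}c_{ij}\,\dlog w_i\wedge\dlog w_j\in{\textstyle\bigwedge^2_k}E$$
belongs to $H\wedge E$. Choose a complement $E'$ of $H$ in $E$ and write
$$\xi=\xi_0+\sum_i\zeta_i\wedge\eta_i,$$
where $\xi_0\in\bigwedge^2_kH$, $\zeta_i\in E'$, and the $\eta_i\in H$ are linearly independent over $k$.

By (\ref{iso2}), the image of $\xi$ in $\bigwedge^2_K\Omega$ is zero. Contracting with $\iota$, we get $\sum_i\iota(\zeta_i)\eta_i=0$ in $\Omega$. Lemma \ref{ax}(ii) gives $\iota(\zeta_i)=0$, so that $\zeta_i\in H\cap E'=0$. Hence $\xi\in\bigwedge^2_kH$. This space injects into $\bigwedge^2_K\Omega$, again by Lemma \ref{ax}(ii), and we conclude that $\xi=0$.

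Let $S$ be the kernel of the map $\Q^N\to\Q\otimes_\Z(K^*/k^*)$ defined by $w$. By Lemma \ref{ax}(i), $k\otimes(\Q^N/S)$ injects into $E$, so $\omega$ maps to $0$ in $\bigwedge^2(\Q^N/S)$. As in the previous proof, $S\subset R(w(y_\nu))$ for almost all $\nu$, which is a contradiction.
\end{proof}

\section{Edges of scissors congruent polyhedra}\label{sec2}

Let us first say precisely how edges are counted. Near any point $x\in\R^3$, a polyhedron coincides with a cone with apex $x$. We call $x$ an \emph{edge point} if the translations preserving this cone form a line. The \emph{edges} are the connected components of the set of edge points. They are open segments, finite in number. Along an edge the cone is the product of a line and a fixed plane cone, whose total angle is the dihedral angle of the edge. For a convex polytope these are the usual edges. Conventions which subdivide the edges, or which count separately several wedges meeting along one segment, can only increase their number. We allow the empty polyhedron, which has no edges.

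We write $z_j=\exp(\sqrt{-1}\,\theta_j)$. The link with Section \ref{sec1} is the following lemma.

\begin{lemma}\label{family}
For each $N$ there is an isotropic family $(Y_N,L,w)$ such that, for every polyhedron with $N$ edges, the tuple $(\ell_1,\ldots,\ell_N,z_1,\ldots,z_N)$ is the value of $(L,w)$ at a point of $Y_N(\C)$.
\end{lemma}

\begin{proof}
Consider first a nondegenerate tetrahedron. Its numbers $\ell_j$ and $z_j$ are obtained from the twelve coordinates of the vertices by rational operations over $\Q(\sqrt{-1})$ and by square roots of positive quantities. Adjoining these square roots, and inverting the radicands and the denominators, we get an affine variety which is \'etale over $\mathbf A^{12}_{\Qb}$. Let $T$ be the union of those connected components which contain a point coming from a real tetrahedron.

Near such a point, the vertex coordinates are local coordinates on $T(\C)$, and their real values correspond to real tetrahedra. On these we have the Schl\"afli formula $\sum_j\ell_j\,d\theta_j=0$ (see \cite{milnor}). It follows that the regular $1$-form $\sum_j\ell_j\,\dlog z_j$ is zero on the smooth variety $T$. So $T$ is an isotropic family.

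Let now $Q$ be a polyhedron with $N$ edges, and let $\Pi$ be a plane containing a two-dimensional part of its boundary. The points at which the local cone of $Q$ is a half-space bounded by $\Pi$ form a nonempty bounded open subset of $\Pi$. Apart from finitely many points, the boundary of this subset consists of edge points. Hence $\Pi$ is spanned by two edges, and there are at most $N^2$ such planes. The polyhedron $Q$ is a union of bounded closed cells of their arrangement. By barycentric subdivision, $Q$ has a triangulation whose size is bounded in terms of $N$. The closure of each edge of $Q$ is a union of $1$-simplices, and the total angle of $Q$ around any other $1$-simplex is $\pi$ or $2\pi$.

Call the abstract simplicial complex, together with the list of $1$-simplices making up each of the $N$ edges, the pattern of the triangulation. Only finitely many patterns occur. For a pattern with $t$ tetrahedra and a $1$-simplex $\sigma$, let $z_\sigma$ be the function on $T^t$ which is the product of the angle coordinates at $\sigma$ of all the tetrahedra containing $\sigma$. Consider the closed subscheme of $T^t$ defined by the following conditions.
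\begin{enumerate}
\item All the tetrahedra containing a given $\sigma$ have the same length coordinate $\ell_\sigma$ at $\sigma$.
\item The functions $z_\sigma$, for $\sigma$ in the $j$-th edge, have a common value $w_j$.
\item If $\sigma$ lies in no edge, then $z_\sigma^2=1$.
\end{enumerate}
Let $L_j$ be the sum of the $\ell_\sigma$ for $\sigma$ in the $j$-th edge. At a point of this subscheme with values in a field, the sum of the identities (\ref{iso}) for the $t$ tetrahedra reads
$$0=\sum_\sigma\ell_\sigma\,\dlog z_\sigma=\sum_jL_j\,\dlog w_j.$$
We take for $Y_N$ the disjoint union of these subschemes over all patterns.
\end{proof}

Let $\overline D(P)=\sum_j\ell_j\otimes z_j\in\C\otimes_\Q\Gamma$. It depends only on $D(P)$. We prove Theorem \ref{criterion} under the weaker hypothesis $\overline D(Q)=\overline D(P)$.

\begin{proof}[Proof of Theorem \ref{criterion}]
For each $N<n$, consider $Y_n\times Y_N$, with the functions $(L,w)$ from the first factor and $(-L,w)$ from the second. This is an isotropic family. Theorem \ref{finite} provides a finite set $\mathcal S_N$ of subspaces of $\Q^n\oplus\Q^N$. To each $S\in\mathcal S_N$ we attach a nonzero vector $m_S\in\Z^n$ as follows.

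\medskip
{\it Case 1: $S\cap(\Q^n\oplus0)\neq0$.} We choose $m_S$ such that $(m_S,0)\in S$.

\medskip
{\it Case 2: $S\cap(\Q^n\oplus0)=0$.} Then $S$ injects into $\Q^N$, so $\dim S\leq N<n$. We choose $m_S$ orthogonal to the projection of $S$ in $\Q^n$.

\medskip
Let $h(n)$ be an upper bound for the finitely many numbers $|m_S|$.

Suppose that $Q$ has $N<n$ edges, with data $(\ell',z')$, and that $\overline D(Q)=\overline D(P)$. The point of $Y_n\times Y_N$ given by $P$ and $Q$ satisfies (\ref{vanish}). Hence there is $S\in\mathcal S_N$ such that
$$S\subset R(z,z'),\qquad(\ell,-\ell')\in S\otimes\C.$$
In Case 1, the first relation shows that $z^{m_S}$ is algebraic, so that $\cos(m_S\cdot\theta)$ is algebraic. In Case 2, the second relation gives $m_S\cdot\ell=0$. Both contradict the assumptions on $P$.
\end{proof}

In order to apply the criterion, we need the dihedral angles of a simplicial polytope to be linearly independent as functions of the vertices. We prove this by monodromy. Monodromy of dihedral angles was used in the study of Dehn invariants by Gaifullin and Ignashchenko \cite{gaifullin}.

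Let $P_0$ be a simplicial convex polytope with $p$ vertices and $n=3p-6$ edges. Let $B\subset(\R^3)^p$ be an open ball around its tuple of vertices. We take $B$ so small that each $x\in B$ spans a convex polytope $P_x$ of the same combinatorial type. The lengths and angles of $P_x$ define real analytic maps $\ell,\theta:B\to\R^n$.

\begin{lemma}\label{independent}
If $m\in\Z^n$ and $m\cdot\theta$ is constant on a nonempty open subset of $B$, then $m=0$.
\end{lemma}

\begin{proof}
Let $W\subset(\R^3)^p$ be the set of configurations in which the three vertices of each face are not collinear. Its complement is a real algebraic set of codimension $2$, so $W$ is connected. We orient the faces as on the boundary of $P_0$. Each face $F$ then has a unit normal $\nu_F$, which is analytic on $W$.

Let the $j$-th edge be shared by the faces $F$ and $F'$, and orient it as part of the boundary of $F$. Let $\psi_j:W\to\R/2\pi\Z$ be the angle of the rotation about this oriented edge which takes $\nu_F$ to $\nu_{F'}$. It does not change when $F$ and $F'$ are exchanged, and it equals $\pi-\theta_j$ on $B$. By analytic continuation, $\sum_jm_j\,d\psi_j=0$ on $W$.

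Let $F=abc$ be a face. Take a configuration in which $b$ lies strictly between $a$ and $c$ on a line, the other vertices being in general position. All the faces except $F$ are then nondegenerate. Let $b$ describe a small circle around the line $ac$. This is a loop in $W$, along which $\nu_F$ turns once around the line, while the other normals and the directions of all the edges remain almost constant. The oriented edges $ab$ and $bc$ point almost in the direction opposite to $ca$. Hence $\psi_{ab},\psi_{bc},\psi_{ca}$ have winding numbers $\epsilon,\epsilon,-\epsilon$, with $\epsilon=\pm1$, and the other $\psi_j$ have winding number $0$. This gives
$$m_{ab}+m_{bc}=m_{ca}.$$
Placing $c$ in the middle gives in the same way $m_{bc}+m_{ca}=m_{ab}$. Thus $m_{bc}=0$. As $bc$ is an arbitrary edge, $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Dehn's rigidity theorem \cite{dehnrigid} states that, for a simplicial convex polytope $P_x$, the kernel of $d\ell_x$ is the $6$-dimensional space of infinitesimal isometries. So $\ell:B\to\R^n$ is a submersion. As $d\theta_x$ vanishes on this kernel, we have
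\begin{equation}\label{J}
d\theta_x=J(x)\circ d\ell_x
\end{equation}
for an $n\times n$ matrix $J(x)$ which is analytic in $x$.

Let $m\in\Z^n$ be nonzero. By Lemma \ref{independent}, the analytic function $(x,v)\mapsto m\cdot J(x)v$ is not identically zero on $B\times\R^n$. Neither is the function $m\cdot\ell(x)$. Therefore
$$G=\{(x,v),\ m\cdot\ell(x)\neq0\text{ and }m\cdot J(x)v\neq0\text{ for }0<|m|\leq h(n)\}$$
is a dense open subset of $B\times\R^n$. The map $(x,v)\mapsto(\ell(x)-\tau v,v)$ is a submersion, so the image of $G$ contains a rational point. We thus get $(x,v)\in G$ with
$$\ell(x)=u+\tau v,\qquad u,v\in\Q^n.$$
We claim that $P=P_x$ has the required properties. This will prove the theorem, since $B$ is arbitrarily small.

As $\tau$ is transcendental, there is a derivation $\partial$ of $\C$ with $\partial\tau=1$. The numbers $\ell_j(x)$ and $z_j(x)$ are obtained from the coordinates of $x$ by rational operations over $\Q(\sqrt{-1})$ and by square roots of nonzero quantities. A derivation acts on such expressions by the usual rules of calculus. If $\partial x\in\C^{3p}$ is the vector obtained by applying $\partial$ to the coordinates of $x$, we thus have
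$$d\ell_x(\partial x)=\partial(\ell(x))=v,\qquad
(\partial z_j/z_j)_j=\sqrt{-1}\,d\theta_x(\partial x)=\sqrt{-1}\,J(x)v.$$
For $0<|m|\leq h(n)$, it follows that
$$\partial(z^m)/z^m=\sqrt{-1}\,m\cdot J(x)v\neq0.$$
Hence $z^m$ is transcendental, and so is $\cos(m\cdot\theta)$. The assumptions of Theorem \ref{criterion} are satisfied, and $e_{\min}(P)=n$.

Finally, we have
$$D(P)=1\otimes(u\cdot\theta)+\tau\otimes(v\cdot\theta),$$
so the rank is at most $2$. Suppose that it is at most $1$, and write $D(P)=l\otimes\alpha$ with $l\neq0$. By Lemma \ref{family}, $l\,\dlog\exp(\sqrt{-1}\,\alpha)=\sum_j\ell_j\,\dlog z_j=0$ in $\Omega^1_{\C/\Q}$. Thus $\exp(\sqrt{-1}\,\alpha)$ is algebraic and $\overline D(P)=0$. This contradicts the form of Theorem \ref{criterion} proved above, applied to the empty polyhedron $Q$.
\end{proof}

We now turn to the two other geometries. We identify hyperbolic space with the unit ball of $\R^3$ by the Klein model, and an open hemisphere with $\R^3$ by central projection. Polyhedra and their edges are then the same as before, and only the lengths and angles change. We put $\kappa=1$ in the hyperbolic case, $\kappa=\sqrt{-1}$ in the spherical case, and $a_j=\exp(\kappa\ell_j)$. Theorem \ref{criterion} has the following counterpart.

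\begin{variant}\label{criterion2}
For each $n$ there is an integer $h'(n)$ with the following property. Let $P$ be a hyperbolic or spherical polyhedron with $n$ edges. Assume that $a^mz^{m'}$ is transcendental for every $(m,m')\in\Z^{2n}$ with $0<|(m,m')|\leq h'(n)$. Then every polyhedron $Q$ in the same geometry with $D(Q)=D(P)$ has at least $n$ edges.
\end{variant}

\begin{proof}
The Schl\"afli formula for a tetrahedron now reads $\sum_j\ell_j\,d\theta_j=\pm2\,d\,{\rm Vol}$ (see \cite{milnor}). Taking its differential, we get
\begin{equation}\label{schlafli2}
\sum_j\dlog a_j\wedge\dlog z_j=0.
\end{equation}
The $a_j$ and $z_j$ are again obtained from the vertices by rational operations and square roots of positive quantities. We can therefore repeat the construction of Lemma \ref{family}, with $a_\sigma$ in place of $\ell_\sigma$ and products in place of sums of lengths. This gives an affine scheme $Y_N$ with $2N$ invertible functions. The identity (\ref{schlafli2}) holds at all its points with values in a field, and its complex points give the data $(a,z)$ of all polyhedra with $N$ edges.

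Let $\omega_N=\sum_{j=1}^Ne_j\wedge e_{N+j}\in\bigwedge^2\Q^{2N}$. For each $N<n$, we apply Variant \ref{variant} to $Y_n\times Y_N$ and
$$\omega=\omega_n-\omega_N\in{\textstyle\bigwedge^2}(\Q^{2n}\oplus\Q^{2N}).$$
We obtain finitely many subspaces $S$, and we keep those for which $\omega_n$ and $\omega_N$ have the same image modulo $S$. This image has rank at most $2N$, whereas $\omega_n$ has rank $2n$. So $\Q^{2n}$ does not inject into the quotient by $S$, and we can choose a nonzero integer vector $(m_S,m'_S)$ in $S\cap(\Q^{2n}\oplus0)$. Let $h'(n)$ bound the sizes of these vectors.

If $Q$ has $N<n$ edges, with data $(a',z')$, and $D(Q)=D(P)$, then $\sum_ja_j\wedge z_j=\sum_ja'_j\wedge z'_j$ in $\bigwedge^2\Gamma$. Variant \ref{variant} then shows that one of the numbers $a^{m_S}z^{m'_S}$ is algebraic, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curved}]
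Let $B$ be a small ball of vertex configurations as before. We denote by $\ell,\theta$ the lengths and angles in the curved metric, and by $\ell^E,\theta^E$ the Euclidean ones. The maps $\ell$ and $\theta$ are analytic on the connected open set $\widehat B=\bigcup_{0<s\leq1}sB$. In both models the metric is Euclidean at the origin. Hence, together with their first derivatives in $x$,
\begin{equation}\label{flat}
s^{-1}\ell(sx)\to\ell^E(x),\qquad\theta(sx)\to\theta^E(x)\qquad\text{as }s\to0.
\end{equation}
By Dehn's rigidity theorem, $d\ell$ has rank $n$ somewhere on $\widehat B$, hence on a dense open subset. There its kernel has dimension $6$, so it consists of the infinitesimal isometries. We replace $B$ by a connected open subset on which $\ell$ is a submersion with connected fibers onto a ball $U\subset\R^n$. Then $\theta$ is an analytic function of $\ell\in U$, and we denote its Jacobian matrix by $J$, as in (\ref{J}).

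We claim that for $(m,m')\in\Z^{2n}$ nonzero, the function
$$g_{m,m'}(\ell)=\kappa\,m\cdot\ell+\sqrt{-1}\,m'\cdot J\ell$$
is not identically zero on $U$. It is the logarithmic derivative of $\mu=a^mz^{m'}$ along the radial vector field of $\R^n$. So if it vanishes identically, $\mu$ is constant on the radial segments of $U$.

The $n+1$ functions $a_1,\ldots,a_n,\mu$ are algebraic functions of $x$ whose differentials are linearly dependent. Hence $F(a,\mu)=0$ for some irreducible polynomial $F\in\C[X_1,\ldots,X_n,Z]$. Choose $\ell^0\in U$ with coordinates linearly independent over $\Q$, and let $c=\mu(\ell^0)$. For $s$ close to $1$ we have
$$F\big(\exp(\kappa s\ell^0_1),\ldots,\exp(\kappa s\ell^0_n),c\big)=0.$$
Distinct monomials in the $X_j$ give distinct exponential functions of $s$, and these are linearly independent. Thus the polynomial $F(X,c)$ is zero. As $F$ is irreducible, it is a scalar multiple of $Z-c$, and $\mu$ is constant.

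It follows that $\kappa\,m\cdot\ell+\sqrt{-1}\,m'\cdot\theta$ is constant on $B$, hence on $\widehat B$. By (\ref{flat}), $m'\cdot\theta^E$ is constant on $B$, and Lemma \ref{independent} gives $m'=0$. Then $m\cdot\ell$ is constant on $U$, so that $m=0$. This proves the claim.

We can therefore choose $x\in B$ such that $\ell(x)\in\Q^n$ and $g_{m,m'}(\ell(x))\neq0$ whenever $0<|(m,m')|\leq h'(n)$. Let $P=P_x$. By the Hermite--Lindemann theorem, $t=\exp(\kappa)$ is transcendental, so there is a derivation $\partial$ of $\C$ with $\partial t/t=\kappa$. As the $\ell_j$ are rational, $\partial a_j/a_j=\kappa\ell_j$. The chain rule, used as in the proof of Theorem \ref{main}, gives $d\ell_x(\partial x)=\ell(x)$, and then
$$\frac{\partial(a^mz^{m'})}{a^mz^{m'}}=g_{m,m'}(\ell(x))\neq0\qquad\text{for }0<|(m,m')|\leq h'(n).$$
These monomials are thus transcendental, and Variant \ref{criterion2} shows that $e_{\min}(P)=n$. Applied to the empty polyhedron, it also shows that $D(P)\neq0$. Since $D(P)=1\otimes\sum_j\ell_j\theta_j$, its rank is $1$.
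\end{proof}

\end{document}
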